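\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the limit laws for the number of empty boxes in the Bernoulli sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the Bernoulli sieve $n$ balls are thrown into boxes with random
frequencies $W_1\cdots W_{k-1}(1-W_k)$, the $W_k$ being independent copies of
$W\in(0,1)$. Let $L_n$ count the empty boxes which precede the last occupied
one. Assuming only that $\me|\log W|<\infty$ and $\me|\log(1-W)|=\infty$, we
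give a necessary and sufficient condition for $(L_n-b_n)/a_n$ to converge in
distribution. It settles the two boundary cases left open in \cite{Iks2}. We
then show that the nondegenerate limit laws are exactly the spectrally negative
self-decomposable laws, which disproves a conjecture made in \cite{Iks2}. If
$|\log W|$ has a finite moment of some order greater than one, only
convolutions of normal and stable laws can occur, whereas no moment of growth
$x^{1+o(1)}$ has this effect. When $\me|\log W|=\infty$ we prove that $L_n$
converges in distribution if and only if $\me L_n$ has a finite limit, and that
the limit law is always geometric.
\end{abstract}

\section{Introduction}

Take independent copies $W_1,W_2,\ldots$ of a random variable $W$ with values
in $(0,1)$, and put $T_0:=1$, $T_k:=W_1\cdots W_k$. Call the interval
$(T_k,T_{k-1}]$ box $k$, and throw $n$ balls into $(0,1]$ uniformly,
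independently of each other and of $(W_k)$. This occupancy scheme is Gnedin's
{\it Bernoulli sieve} \cite{Gne}. We study the number $L_n$ of empty boxes
whose index is less than that of the last occupied box. Write
$$\xi:=|\log W|,\quad \eta:=|\log(1-W)|,\quad \mu:=\me\xi,\quad \nu:=\me\eta,$$
$$h(s):=\mmp\{\eta>s\},\quad m(t):=\int_0^t h(s)\dd s.$$
The tails of $\xi$ and $\eta$ reflect the law of $W$ near $0$ and near $1$, so
they can be prescribed separately. Below $\mathcal N$ is a standard normal
variable, and ${\rm geom}(q)$ takes the value $j=0,1,\ldots$ with probability
$q(1-q)^j$. The known results fall into three groups.

\noindent {\sc Case $\nu<\infty$}: $L_n$ converges in distribution if
$\mu<\infty$ and $\xi$ is non-lattice, and tends to zero in probability if
$\mu=\infty$ \cite{GINR}.

\noindent {\sc Case $\mu=\infty$ and $\nu=\infty$}: By Theorem 1.1 in
\cite{Iks2}, $L_n\dod{\rm geom}((1+\gamma)^{-1})$ provided that
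\begin{equation}\label{ratio}
\lim_{n\to\infty}\me W^n/\me(1-W)^n=\gamma\in(0,\infty).
\end{equation}
For regularly varying tails with $h$ dominant, $L_n/a_n$ is treated in
\cite{Iks1}.

\noindent {\sc Case $\mu<\infty$ and $\nu=\infty$}: Theorem 1.2 in \cite{Iks2}
requires $\xi$ to be non-lattice and in the domain of attraction of an
$\alpha$-stable law, $\alpha\in(1,2]$. Let $r(t)\to\infty$ satisfy
$t\mmp\{\xi>r(t)\}\to1$ if $\alpha<2$, and
$t\,r(t)^{-2}\me[\xi^2;\xi\le r(t)]\to1$ if $\alpha=2$. Suppose that
\begin{equation}\label{bal}
\lim_{t\to\infty}h(t)r(t)^2/t=d\in[0,\infty].
\end{equation}
That theorem gives a normal limit for $(L_n-b_n)/a_n$ if $d=0$, and an
$\alpha$-stable limit if $d=\infty$ and $h$ varies regularly. The cases with
$0<d<\infty$, named (b3) and (c3) there, were left open. Remark 1.5 in
\cite{Iks2} conjectures that, with these cases included, the list of conditions
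is necessary and sufficient for convergence.

For regularly varying $h$, Iksanov, Marynych and Vatutin \cite{IMV} extended
that theorem to finite-dimensional distributions and to lattice laws, and
recorded $0<d<\infty$ as open. Iksanov, Marynych and Meiners (Theorem 2.4 in
\cite{IMM}; see also the book \cite{Book}) obtained a sum of independent
Gaussian and stable terms in the corresponding regime of a more general model.
In our setting their result would need $\xi$ and $\eta$ to be independent,
whereas $e^{-\xi}+e^{-\eta}=1$. They single out this dependence as the major
obstacle to describing all modes of convergence of $L_n$.

Our main purpose is to settle the case $\mu<\infty$, $\nu=\infty$ with no
further assumption. For a finite measure
$G(\dd x)=\sigma^2\delta_0(\dd x)+(x^2\wedge1)\Pi(\dd x)$ on $[0,\infty)$, with
$\Pi$ a measure on $(0,\infty)$, let $X_G$ be a random variable such that
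$$\me e^{\ii\theta X_G}=\exp\int K_\theta\,\dd G,\qquad
K_\theta(x):=\frac{e^{-\ii\theta x}-1+\ii\theta(x\wedge1)}{x^2\wedge1},\quad
K_\theta(0):=-\frac{\theta^2}2 .$$
Up to shifts, these are all the infinitely divisible laws which are
{\it spectrally negative}, that is, whose L\'evy measure vanishes on
$(0,\infty)$. For $t,a>0$ define
$$\Pi_{t,a}(\dd x):=\frac1\mu\int_0^t\mmp\Big\{\frac{h(s)\xi}{\mu a}\in\dd x\Big\}\dd s,
\qquad b(t,a):=\int_0^t\frac{h(s)\,\dd s}{\me[\xi\wedge(\mu a/h(s))]},$$
$$G_{t,a}(\dd x):=\frac{m(t)}{\mu a^2}\,\delta_0(\dd x)+(x^2\wedge1)\Pi_{t,a}(\dd x).$$
The total mass $Q(t,a)$ of $G_{t,a}$ is continuous, strictly increasing in $t$,
and strictly decreasing in $a$ from $\infty$ to $0$. Let $c(t)$ be the solution
of $Q(t,c(t))=1$, and put $c_n:=c(\log n)$. All limit laws below are proper.

\begin{thm}\label{crit}
Suppose $\mu<\infty$ and $\nu=\infty$, and let $a_n>0$. Constants $b_n$ for
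which $(L_n-b_n)/a_n$ converges in distribution exist if and only if
$G_{\log n,\,a_n}$ converges weakly to a finite measure $G$ on $[0,\infty)$. In
this case
$$\frac{L_n-b(\log n,a_n)}{a_n}\ \dod\ X_G,\quad n\to\infty.$$
The same is true along any subsequence. Along the whole sequence, some choice
of $a_n$ and $b_n$ gives a nondegenerate limit if and only if the probability
measures $G_{\log n,\,c_n}$ converge weakly.
\end{thm}

The second result identifies the limits which actually occur along the whole
sequence. Recall that the law of $X$ is {\it self-decomposable} if for each
$q\in(0,1)$ it is the law of $qX$ plus an independent summand.

\begin{thm}\label{laws}
{\rm (a)} If $\mu<\infty$ and $\nu=\infty$, every nondegenerate limit law of
$(L_n-b_n)/a_n$ is spectrally negative and self-decomposable.

\noindent {\rm (b)} Conversely, every nondegenerate spectrally negative
self-decomposable law is the limit law of $(L_n-b_n)/a_n$ for some $a_n$, $b_n$
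and some $W$ with $\mu<\infty$, $\nu=\infty$ and non-lattice $\xi$. Given a
nondecreasing function $\Phi\geq1$ with $\log\Phi(x)=o(\log x)$, $x\to\infty$,
one can also arrange that $\me\,\xi\Phi(\xi)<\infty$.

\noindent {\rm (c)} If $\nu=\infty$ and $\me\xi^p<\infty$ for some $p>1$, every
limit law is the convolution of a normal law and a spectrally negative stable
law, either of which may be degenerate.
\end{thm}

For example, the negative of a gamma variable occurs as a limit, and so does a
spectrally negative stable variable of any index in $(0,2)$. Hence the
conditions conjectured in \cite{Iks2} are not necessary. Part (c) of the next
result shows that they are sufficient.

\begin{cor}\label{cor}
Suppose $\mu<\infty$ and $\nu=\infty$.

\noindent {\rm (a)} If $\xi$ is in the domain of attraction of a normal law, or
if $h(t)=O(1/t)$, then $(L_n-b(\log n,c_n))/c_n\dod\mathcal N$.

\noindent {\rm (b)} Let $\mmp\{\xi>x\}$ vary regularly with index $-\alpha$,
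$\alpha\in[1,2)$. Some choice of $a_n$ and $b_n$ gives a nondegenerate limit if
and only if $m(\log n)/(\mu c_n^2)$ has a limit $\rho\in[0,1]$. Then
$(L_n-b(\log n,c_n))/c_n\dod X_G$ with $\sigma^2=\rho$ and
$\Pi((x,\infty))=(1-\rho)(1-\alpha/2)x^{-\alpha}$.

\noindent {\rm (c)} Let $\xi$ be in the domain of attraction of an
$\alpha$-stable law, $\alpha\in(1,2]$, and let \eqref{bal} hold with
$0<d<\infty$. Then
$$\frac{r(\log n)}{\log n}\Big(L_n-\frac{m(\log n)}\mu\Big)\ \dod\
\Big(\frac{d\alpha}{2\mu(\alpha-1)}\Big)^{1/2}\mathcal N
+\frac{d}{\mu^{1+1/\alpha}(\alpha-1)^{1/\alpha}}\,Z_\alpha .$$
Here $Z_\alpha$ is independent of $\mathcal N$, $Z_2$ is standard normal, and
$\me e^{\ii\theta Z_\alpha}=\exp(-\Gamma(1-\alpha)(\ii\theta)^\alpha)$ for
$\alpha<2$.
\end{cor}

Our last result replaces \eqref{ratio} by a necessary and sufficient condition.
Let $S_k:=-\log T_k$, and let $U(\dd y):=\sum_{k\geq0}\mmp\{S_k\in\dd y\}$ be
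the renewal measure.

\begin{thm}\label{geo}
Suppose $\mu=\infty$. The following are equivalent:

\noindent {\rm (i)} $L_n$ converges in distribution;

\noindent {\rm (ii)} $\me L_n$ has a finite limit;

\noindent {\rm (iii)} $\int_{[0,t]}h(t-y)U(\dd y)$ has a finite limit as
$t\to\infty$.

\noindent The limits in {\rm (ii)} and {\rm (iii)} then have the same value
$\gamma$, and $L_n\dod{\rm geom}((1+\gamma)^{-1})$.
\end{thm}

\begin{rem}
Condition \eqref{ratio} implies (ii), as shown in \cite{Iks2}, but is strictly
stronger. Let $\mmp\{\xi>x\}=1/x$ and $h(x)=(2+\sin\log x)/x$ for large $x$.
Theorem 1 in \cite{Er} gives $U((t,t+1])\sim1/\log t$, whence (iii) holds with
$\gamma=2$. On the other hand, $\me W^n=\mmp\{\eta>E_n\}$ and
$\me(1-W)^n=\mmp\{\xi>E_n\}$, where $E_n$ is independent of $W$ and is the
maximum of $n$ independent standard exponential variables. So the ratio in
\eqref{ratio} equals $2+\sin\log\log n+o(1)$.
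\end{rem}

\begin{rem}
We do not obtain a criterion for $\mu=\infty$ with a normalization
$a_n\to\infty$. That is the setting of \cite{Iks1}, and it lies outside the
conjecture.
\end{rem}

Theorems \ref{crit} and \ref{laws} are proved in Sections \ref{s2} and
\ref{s3}, Corollary \ref{cor} in Section \ref{s4}, and Theorem \ref{geo} in
Section \ref{s5}. In Section \ref{s6} the same criterion gives an exact answer
to a question of Mikosch and Resnick \cite{MR}. The Appendix lists the standard
facts that we use.

\section{Proof of Theorem \ref{crit}}\label{s2}

Put $(\xi_k,\eta_k):=(|\log W_k|,|\log(1-W_k)|)$, so that
$S_k=\xi_1+\ldots+\xi_k$, and
$$N(t):=\#\{k\geq0:S_k\le t\},\qquad
V(t):=\sum_{k\geq0}1_{\{S_k\le t<S_k+\eta_{k+1}\}}.$$
By the strong Markov property, every interval $I$ of length $|I|$ satisfies
\begin{equation}\label{U}
U(I)\le U([0,1])(|I|+1).
\end{equation}
The letter $C$ stands for constants which may change from line to line and do
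not depend on $t$ or $a$.

In \cite{Iks2,IMM,IMV} the quantity of interest is split into a martingale and
a renewal shot noise, and the difficulty is their joint behaviour. We avoid
this splitting and construct an approximate solution of the renewal-type
equation for the characteristic function of $V(t)$. The dependence of $\xi$ and
$\eta$ then enters only through $\me[\xi;\eta>s]$, which tends to zero.

\medskip\noindent {\sc Step 1}. We replace $L_n$ by $V(\log n)$. This reduction
is due to \cite{IMV} (Lemmas 2.1--2.3). We give a direct proof because Theorem
\ref{geo} needs it in $L^1$.

\begin{lemma}\label{red}
For any law of $W$, the function $t\mapsto\me|L_{[e^t]}-V(t)|$ is bounded on
$[0,\infty)$. If $\mu=\infty$, it tends to zero as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $n=[e^t]$, so that $e^t/2\le n\le e^t$. Fix $k\geq1$, condition on $(W_j)$,
and put $x:=e^tT_{k-1}=e^{t-S_{k-1}}$ and
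$y:=e^t(T_{k-1}-T_k)=e^{t-S_{k-1}-\eta_k}$. Box $k$ is counted in $L_n$ exactly
when it is empty and $(0,T_{k-1}]$ is not. The corresponding term of $V(t)$ is
$1_{\{y<1\le x\}}$. The conditional probability that the two indicators differ
is at most $x$ if $x<1$, at most $e^{-y/2}$ if $y\geq1$, and at most
$y+e^{-x/2}$ if $y<1\le x$. In all cases it is at most
$2\min(x,1/x)+2\min(y,1/y)$. Summation over $k$ gives
$$\me|L_n-V(t)|\le2u(t)+2\me u(t-\eta),\qquad u(z):=\int e^{-|z-y|}U(\dd y).$$
By \eqref{U}, $u$ is bounded. If $\mu=\infty$, then $U([z,z+1])\to0$ as
$z\to\infty$ by Blackwell's theorem, in the lattice case too. Hence $u(z)\to0$,
and dominated convergence applies.
\end{proof}

\noindent {\sc Step 2}. From now on in this section $\mu<\infty$ and
$\nu=\infty$. We estimate products taken along a renewal process. Put
$$\varepsilon(a):=\me\big[(\xi+1)\min((\xi+1)/a,1)\big],$$
and note that $\varepsilon(a)\to0$ as $a\to\infty$.

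\begin{lemma}\label{prod}
Let $a\geq1$ and $t,M>0$. Let $(\xi_k,Y_k)$ be independent copies of $(\xi,Y)$,
where $Y$ is a right-continuous random function from $[0,\infty)$ to the unit
circle of $\mathbb C$, with total variation ${\rm TV}(Y)$. Assume that
$$|Y(0)-1|+{\rm TV}(Y)\le M(\xi+1)/a\ \ \text{a.s.}\quad\text{and}\quad
\int_0^t|\me Y(s)-1|\dd s\le M.$$
Then, with $C$ depending only on $M$ and the law of $\xi$,
$$\Big|\me\prod_{k=0}^{N(t)-1}Y_{k+1}(t-S_k)
-\exp\Big(\frac1\mu\int_0^t(\me Y(s)-1)\dd s\Big)\Big|\le C\varepsilon(a).$$
\end{lemma}
\begin{proof}
Let $\psi(s):=\me Y(s)-1$ on $[0,t]$ and $\psi:=0$ elsewhere. Put
$\Psi(s):=\mu^{-1}\int_{-\infty}^s\psi$ and $F:=e^\Psi$. Then $F=1$ on
$(-\infty,0]$, and $|F|\le1$ because ${\rm Re}\,\psi\le0$. For a function $\phi$
write $\|\phi\|:=\int_{[0,t]}|\phi(t-y)|U(\dd y)$. With
$P_k:=\prod_{j=0}^{k-1}Y_{j+1}(t-S_j)$, $k\le N(t)$, we have the telescoping sum
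$$P_{N(t)}-F(t)=\sum_{k\geq0}1_{\{S_k\le t\}}P_k
\big(Y_{k+1}(t-S_k)F(t-S_{k+1})-F(t-S_k)\big).$$
Since $\me N(t)<\infty$, we may take expectations termwise. This gives
$|\me P_{N(t)}-F(t)|\le\|\varrho\|$, where
$\varrho(s):=\me[Y(s)F(s-\xi)]-F(s)$. Let $\Delta_x(s):=\Psi(s)-\Psi(s-x)$. As
$\me\xi=\mu$, for $s\in[0,t]$ we have
\begin{equation}\label{res}
\frac{\varrho(s)}{F(s)}=\me\Big[\frac{\xi\psi(s)}\mu-\Delta_\xi(s)\Big]
+\me\big[Y(s)(e^{-\Delta_\xi(s)}-1)+\Delta_\xi(s)\big].
\end{equation}

The supremum of $|\psi|$ and the total variation of $\psi$ on $\mr$ are at most
$C/a$. Thus there is a measure $v$ of total mass at most $C/a$ such that
$|x\psi(s)/\mu-\Delta_x(s)|\le x\,v([s-x,s])$. Fubini's theorem and \eqref{U}
give
$$\|\Delta_x\|\le C(x+1),\qquad\|x\psi/\mu-\Delta_x\|\le Cx(x+1)/a.$$
Taking $x=1$ we find $\|\psi\|\le C$, so the second norm is also at most
$C(x+1)$. Hence the first term in \eqref{res} has norm at most
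$C\varepsilon(a)$.

Both $|\Delta_\xi(s)|$ and $|Y(s)-1|$ are at most $C\omega$, where
$\omega:=\min((\xi+1)/a,1)$. The variable in the second term of \eqref{res}
equals $Y(e^{-\Delta_\xi}-1+\Delta_\xi)+(1-Y)\Delta_\xi$, and so its modulus is
at most $C\omega|\Delta_\xi(s)|$. The norm of that term is therefore at most
$C\me[\omega\|\Delta_\xi\|]\le C\varepsilon(a)$.
\end{proof}

\noindent {\sc Step 3}. We approximate the law of $V(t)$ by an infinitely
divisible law.

\begin{lemma}\label{id}
Let $t\to\infty$ along a sequence, and let $a=a(t)$ be such that $Q(t,a)$ is
bounded. There are finite measures $\widetilde G_t$ on $[0,\infty)$ such that
\begin{equation}\label{close}
\int\phi\,\dd\widetilde G_t-\int\phi\,\dd G_{t,a}\to0
\end{equation}
for every continuous $\phi$ on $[0,\infty)$ with a finite limit at $\infty$, and
\begin{equation}\label{cf}
\me\exp\Big(\ii\theta\,\frac{V(t)-b(t,a)}a\Big)-\exp\int K_\theta\,\dd\widetilde G_t\to0,
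\quad\theta\in\mr.
\end{equation}
\end{lemma}
\begin{proof}
Since $m(t)\to\infty$ and $m(t)\le Ca^2$, we have $a\to\infty$. For $s\in\mr$
(note that $h(s)=1$ for $s<0$) put
$$R_s:=\frac{h(s)\xi}{\mu a},\qquad
\kappa_s:=\frac{\mu}{\me[\xi\wedge(\mu a/h(s))]},\qquad
g(s):=\frac{\kappa_sh(s)}\mu.$$
Then $1\le\kappa_s\le\bar\kappa:=\mu/\me[\xi\wedge\mu a]$, and $\bar\kappa\to1$.
The function $g$ is nonincreasing and bounded by $C$, and
\begin{equation}\label{comp}
\kappa_s\me(R_s\wedge1)=h(s)/a=\me R_s.
\end{equation}
Let $B(s):=\int_0^sg$ for $s\in\mr$, so that $B(t)=b(t,a)$, and put
$D_s:=(B(s)-B(s-\xi))/a$. The function $s\mapsto D_s$ is nonincreasing, and
$$\kappa_sR_s=\xi g(s)/a\le D_s\le\xi g(s-\xi)/a\le C\xi/a.$$
We define
$$\widetilde G_t(\dd x):=\frac{m(t)}{\mu a^2}\,\delta_0(\dd x)
+\frac{x^2\wedge1}\mu\int_0^t\mmp\{D_s\in\dd x\}\dd s.$$

\noindent {\sc Fact 1}: For fixed $M\geq1$, the nonnegative function
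$d_M(s):=\me[D_s\wedge M-(\kappa_sR_s)\wedge M]$ satisfies $\int_0^td_M\to0$.

For fixed $x$, the function $f(s):=(xg(s)/a)\wedge M$ is nonnegative, and so
$\int_0^t(f(s-x)-f(s))\dd s\le x\sup f$. Therefore
$\int_0^td_M\le\me[\xi\min(C\xi/a,M)]\to0$.

\noindent {\sc Fact 2}: Relation \eqref{close} holds.

Suppose first that $\phi$ is Lipschitz and constant on $[M,\infty)$, $M\geq1$.
Then $\chi(x):=\phi(x)(x^2\wedge1)$ is Lipschitz with
$|\chi'(x)|\le Cx1_{\{x<M\}}$ almost everywhere. Consequently
$$\me|\chi(D_s)-\chi(\kappa_sR_s)|\le Cd_M(s),\qquad
|\chi(\kappa_sR_s)-\chi(R_s)|\le C(\bar\kappa-1)(R_s^2\wedge1).$$
Fact 1 and the boundedness of $Q(t,a)$ give \eqref{close} for such $\phi$. The
choice $\phi=1$ shows that the masses of $\widetilde G_t$ are bounded, and the
general case follows by uniform approximation.

\noindent {\sc Fact 3}: Fix $\theta$ and let
$Y(s):=\exp(\ii\theta(a^{-1}1_{\{\eta>s\}}-D_s))$. Then
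$$\me Y(s)-1=-\frac{\theta^2h(s)}{2a^2}+\me[K_\theta(D_s)(D_s^2\wedge1)]+e(s),
\quad\text{where}\ \int_0^t|e(s)|\dd s\to0.$$

Start from the identity
$$\me Y(s)-1=\me[e^{-\ii\theta D_s}-1]+(e^{\ii\theta/a}-1)h(s)
+(e^{\ii\theta/a}-1)\me[e^{-\ii\theta D_s}-1;\eta>s].$$
Expanding $e^{\ii\theta/a}$ and using \eqref{comp}, we obtain
$$|e(s)|\le C\big(a^{-3}h(s)+a^{-1}\me[D_s\wedge1;\eta>s]
+\me|D_s\wedge1-\kappa_s(R_s\wedge1)|\big).$$
Here $\me[D_s\wedge1;\eta>s]\le d_1(s)+Ca^{-1}h(s)\me[\xi;\eta>s]$. Also
$$0\le\kappa_s(R_s\wedge1)-(\kappa_sR_s)\wedge1\le(\bar\kappa-1)1_{\{\kappa_sR_s>1\}}
\le C(\bar\kappa-1)(R_s^2\wedge1).$$
It follows that
$$\int_0^t|e(s)|\dd s\le C\Big(\frac{m(t)}{a^3}+\int_0^td_1+(\bar\kappa-1)Q(t,a)
+\frac1{a^2}\int_0^th(s)\me[\xi;\eta>s]\dd s\Big).$$
The last integral is $o(m(t))=o(a^2)$, because $\me[\xi;\eta>s]\to0$ and
$m(t)\to\infty$. This proves Fact 3.

We can now apply Lemma \ref{prod} to $Y$. Its first hypothesis holds because
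$a^{-1}1_{\{\eta>s\}}$ and $D_s$ are nonnegative, nonincreasing in $s$ and at
most $C(\xi+1)/a$. The second follows from Facts 2 and 3, since $K_\theta$ is
bounded. By Fact 3,
$\mu^{-1}\int_0^t(\me Y(s)-1)\dd s=\int K_\theta\,\dd\widetilde G_t+o(1)$.
Moreover,
$$\prod_{k=0}^{N(t)-1}Y_{k+1}(t-S_k)
=\exp\Big(\frac{\ii\theta}a\big(V(t)-B(t)+B(t-S_{N(t)})\big)\Big).$$
Finally $|B(t-S_{N(t)})|\le C\xi_{N(t)}$, and \eqref{U} gives
$$\me[(\xi_{N(t)}/a)\wedge1]=\me\big[((\xi/a)\wedge1)\,U((t-\xi,t])\big]
\le C\varepsilon(a)\to0.$$
Relation \eqref{cf} follows.
\end{proof}

\noindent {\sc Step 4}. Together with Lemma \ref{red}, the next lemma proves
all of Theorem \ref{crit} except its last sentence.

\begin{lemma}\label{iff}
Let $t\to\infty$ along a sequence, let $a=a(t)>0$, and let $V^\ast(t)$ be random
variables such that $V^\ast(t)-V(t)$ is tight. Then $(V^\ast(t)-b(t))/a$
converges in distribution for some $b(t)$ if and only if $G_{t,a}$ converges
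weakly to a finite measure $G$. In this case $(V^\ast(t)-b(t,a))/a\dod X_G$.
\end{lemma}
\begin{proof}
Weak convergence is the same as vague convergence together with convergence of
total masses. Hence, when $Q(t,a)$ is bounded, \eqref{close} shows that
$G_{t,a}\to G$ weakly if and only if $\widetilde G_t\to G$ weakly. Also
$a\to\infty$ in that case, so that $V^\ast$ and $V$ are interchangeable.
Sufficiency and the form of the limit now follow from \eqref{cf}.

Conversely, let $(V^\ast(t)-b(t))/a$ converge in distribution. Suppose that
$Q(t,a)\to\infty$ along a subsequence. Along it, eventually $a<c(t)$ and
$Q(t,a)\le(c(t)/a)^2Q(t,c(t))$, so $a/c(t)\to0$. Since $c(t)\to\infty$, we
conclude that $(V(t)-b(t))/c(t)\to0$ in probability. Apply Lemma \ref{id} with
$c(t)$ in place of $a$, and take moduli in \eqref{cf}. This gives
$\int{\rm Re}\,K_\theta\,\dd\widetilde G_t\to0$ for each $\theta$. Integration
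over $\theta\in[0,1]$ and bounded convergence yield
$$\int\frac{1-x^{-1}\sin x}{x^2\wedge1}\,\widetilde G_t(\dd x)\to0,$$
where the integrand equals $1/6$ at zero. This is impossible, as the integrand
is bounded away from zero and the mass of $\widetilde G_t$ tends to one.

Thus $Q(t,a)$ is bounded and Lemma \ref{id} applies with the given $a$. By
\eqref{cf}, suitable shifts of $X_{\widetilde G_t}$ converge in distribution. By
Lemma \ref{std}(a), $\widetilde G_t$ converges weakly, and so does $G_{t,a}$.
\end{proof}

\noindent {\sc Step 5}. If $G_{\log n,\,c_n}$ converges weakly to $G$, then $G$
has mass one and $X_G$ is nondegenerate. The converse is contained in the
following lemma, which completes the proof of Theorem \ref{crit}.

\begin{lemma}\label{conv}
Suppose that $G_{\log n,\,a_n}\to G=\sigma^2\delta_0+(x^2\wedge1)\Pi\neq0$
weakly. Then $G_{t,c(t)}$ converges weakly as $t\to\infty$, the ratio $c_n/a_n$
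has a limit in $(0,\infty)$, and $\pi(v):=\Pi((e^v,\infty))$ is convex on $\mr$.
\end{lemma}
\begin{proof}
Put $a(t):=a_{[e^t]}$ and apply Lemma \ref{iff} to $V^\ast(t)=L_{[e^t]}$. It
shows that, whenever $\lambda(t)\to\lambda\in(0,\infty)$, the measures
$G_{t,\lambda(t)a(t)}$ converge weakly to the measure which corresponds to
$X_G/\lambda$ (up to a shift). The mass of that measure is
$$q(\lambda):=\sigma^2\lambda^{-2}+\int((x/\lambda)^2\wedge1)\Pi(\dd x).$$
The function $q$ is continuous and nonincreasing, $q(\infty)=0$, and $q$ is
strictly decreasing on $\{q<q(0+)\}$. Fix $q_0\in(0,q(0+))$, and define
$\lambda_0$ and $c_0(t)$ by $q(\lambda_0)=q_0=Q(t,c_0(t))$. By monotonicity,
$c_0(t)/a(t)\to\lambda_0$, and so $G_{t,c_0(t)}$ converges weakly.

Replacing $a(t)$ by $c_0(t)$ only shifts the argument of $\pi$. To prove
convexity we may therefore assume that $a(t)$ is continuous and strictly
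increasing to $\infty$. Define $\tau(A)$ for large $A$ by $a(\tau(A))=e^A$, and
put $f(u):=\mu^{-1}\mmp\{\xi>\mu e^u\}$. At continuity points $v$ of $\pi$,
$$\int_0^{\tau(A)}f(A+v-\log h(s))\dd s=\Pi_{\tau(A),\,e^A}((e^v,\infty))\to\pi(v),
\quad A\to\infty.$$
Subtract the same relation written for $A-\delta$ and $v+\delta$, where
$\delta>0$. For all but countably many $v$ we get
\begin{equation}\label{incr}
\int_{\tau(A-\delta)}^{\tau(A)}f(A+v-\log h(s))\dd s\to\pi(v)-\pi(v+\delta),
\quad A\to\infty.
\end{equation}
The left-hand side is nonincreasing in $v$, and $\pi$ is right-continuous. So
$\pi(v)-\pi(v+\delta)$ is nonincreasing in $v$ for each $\delta$. Thus $\pi$ is
midpoint convex and, being monotone, convex. In particular $\pi$ is continuous,
and \eqref{incr} holds for all $v$.

A convex nonincreasing function on $\mr$ which vanishes at $+\infty$ is either
zero or unbounded. Hence $q(0+)=\infty$, and we may take $q_0=1$, that is,
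$c_0=c$.
\end{proof}

\section{Proof of Theorem \ref{laws}}\label{s3}

Part (a) follows from Theorem \ref{crit}, Lemma \ref{conv} and Lemma
\ref{std}(b). In the rest of the section $G=\sigma^2\delta_0+(x^2\wedge1)\Pi$,
the function $\pi(v)=\Pi((e^v,\infty))$ is convex, and $-k(v)$ denotes its right
derivative. Thus $k$ is nonincreasing, right-continuous and tends to zero at
$+\infty$.

\subsection{Proof of part (b)}

Given $G$, we construct $W$ and $a(t)$ with $G_{t,a(t)}\to G$. The function $h$
will be constant on long blocks. To each block we attach a piece of the law of
$\xi$, living on its own scale, which has almost no effect in other blocks. The
use of separated scales is borrowed from Khintchine's theorem on domains of
partial attraction (see Section XVII.9 in \cite{Feller}). Here, however, each
piece makes only a small contribution, and convergence holds along all $t$.

\medskip\noindent {\sc Step 1}: the law of $W$. Let $\Lambda$ be the measure on
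$(0,\infty)$ with $\Lambda((e^v,\infty))=k(v)$. Comparing tails we see that
\begin{equation}\label{bg}
\int\phi\,\dd\Pi=\int_0^\infty\int\phi(xe^{-y})\Lambda(\dd x)\dd y,\quad\phi\geq0.
\end{equation}
For $n\in\mn$ let $\Lambda_n$ be the restriction of $\Lambda$ to $[1/n,n]$, and
put
$$\lambda(n):=1+\Lambda([1/n,n]),\qquad\beta(n):=(2n^3\lambda(n))^{-2}\le1/4.$$
By the assumption on $\Phi$, for each fixed $n$ the inequality
\begin{equation}\label{slow}
n^2\lambda(n)e^{-j/n}\,\Phi\big(ne^j\beta(n)^{-j}\big)\le j^{-2}
\end{equation}
holds for all large $j$. We can therefore choose a nondecreasing sequence of
positive integers $n_j\to\infty$ with $n_j\le\sqrt j$ such that \eqref{slow}
holds with $n=n_j$ for all large $j$. Define
$$A_j:=\sum_{i\le j}\frac1{n_i},\qquad z_j:=e^{A_j},\qquad
w_j:=\prod_{i\le j}\beta(n_i),\qquad\vartheta_j:=2\sigma^2+\frac1{n_j},$$
$$\ell_j:=\frac{\vartheta_jz_j^2}{n_jw_j},\qquad t_j:=\ell_1+\ldots+\ell_j.$$
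Let $F_j$ be the image of the measure $w_j\vartheta_j^{-1}z_j^{-2}\Lambda_{n_j}$
under $x\mapsto xz_j/w_j$. Since $e^{j/n_j}\le z_j\le e^j$ and
$\beta(n_j)^j\le w_j\le4^{-j}$, the measure $F_j$ lives on
$[4,n_je^j\beta(n_j)^{-j}]$. By \eqref{slow},
$\int x\Phi(x)F_j(\dd x)\le j^{-2}$ for large $j$.

Take $j_0$ large, and let the law of $W$ be the sum of three parts:
\begin{itemize}
\item the image of $\sum_{j\geq j_0}F_j$ under $x\mapsto e^{-x}$;
\item atoms of mass $w_j-w_{j+1}$ at the points $1-e^{-t_j}$, $j\geq j_0$;
\item the remaining mass, spread so that $\xi$ is uniform on $[y_0-1/4,y_0+1/4]$.
\end{itemize}
The mass of the first two parts and their contribution to $\me\xi$ tend to zero
as $j_0\to\infty$. So $y_0\in[1/2,3/2]$ can be chosen to make $\mu=1$. The law
of $\xi$ is non-lattice, and $\me\,\xi\Phi(\xi)<\infty$. We have $\xi<2$ outside
the first part and $\eta<2$ outside the second. Hence $h=w_i$ on
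$[t_{i-1},t_i)$ for $i>j_0$, and
$\nu\geq\sum_{i>j_0}\ell_iw_i\geq\sum_{i>j_0}n_i^{-2}=\infty$.

\medskip\noindent {\sc Step 2}: $G_{t_J,z_J}\to G$ as $J\to\infty$. If $g\geq0$
is nonincreasing, bounded and integrable on $[0,\infty)$, then for each fixed
$i_0$
\begin{equation}\label{riem}
\sum_{i_0<i\le J}\frac{g(A_J-A_i)}{n_i}\to\int_0^\infty g(y)\dd y.
\end{equation}
Indeed, the sum is the integral of a step function which is dominated by
$g((y-1)^+)$ and converges to $g$ at its continuity points. As
$\vartheta_i\to2\sigma^2$, this gives
\begin{equation}\label{gauss}
\frac{m(t_J)}{z_J^2}=o(1)+\sum_{j_0<i\le J}\frac{\vartheta_i}{n_i}e^{-2(A_J-A_i)}\to\sigma^2.
\end{equation}
By Lemma \ref{std}(c), it remains to prove that
$\int\phi\,\dd\Pi_{t_J,z_J}\to\int\phi\,\dd\Pi$ for $\phi(x)=x^2\wedge1$ and for
$\phi=1_{(x_0,\infty)}$, $x_0>0$. These functions are nondecreasing and satisfy
$\phi(x)\le C\min(x^{1/2},x^2)$.

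In the definition of $\Pi_{t_J,z_J}$, the range $s<t_{j_0}$ contributes $o(1)$
to the integral of $\phi$. The event $\{\xi<2\}$ contributes at most
$Cz_J^{-2}\int_0^{t_J}h^2$, which is $o(1)$ by \eqref{gauss} since
$\int_0^th^2=o(m(t))$. What remains is
$\sum_{j_0<i\le J}\sum_{j\geq j_0}I_{ij}$, where
$$I_{ij}:=\ell_i\int\phi\Big(\frac{w_ix}{z_J}\Big)F_j(\dd x)
=\frac1{n_i}\,\frac{\vartheta_iz_i^2w_j}{\vartheta_jz_j^2w_i}
\int\phi\Big(x\,\frac{z_jw_i}{z_Jw_j}\Big)\Lambda_{n_j}(\dd x).$$

The diagonal terms are
$I_{ii}=n_i^{-1}\int\phi(xe^{-(A_J-A_i)})\Lambda_{n_i}(\dd x)$. The function
$g(y):=\int\phi(xe^{-y})\Lambda(\dd x)$ is nonincreasing. By \eqref{bg}, applied
to $x\mapsto\phi(ex)$, it is integrable on $[-1,\infty)$, and hence bounded on
$[0,\infty)$. For fixed $n$ and large $i$ we have
$\Lambda_n\le\Lambda_{n_i}\le\Lambda$. Applying \eqref{riem} to both bounds and
letting $n\to\infty$, we obtain $\sum_iI_{ii}\to\int\phi\,\dd\Pi$.

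For $j>i$ use $\phi(x)\le Cx^{1/2}$, $\vartheta_i/\vartheta_j\le n_j$,
$z_i\le z_j$ and $w_j/w_i\le4^{-(j-i-1)}\beta(n_j)$ to get
$$I_{ij}\le\frac C{n_i}\Big(\frac{z_i}{z_J}\Big)^{1/2}n_j^{3/2}\lambda(n_j)
\Big(\frac{w_j}{w_i}\Big)^{1/2}
\le\frac C{n_i^2}\Big(\frac{z_i}{z_J}\Big)^{1/2}2^{-|i-j|}.$$
For $j<i$ use $\phi(x)\le Cx^2$, $\vartheta_i\le\vartheta_j$ and
$w_i/w_j\le4^{-(i-j-1)}\beta(n_i)$ to get
$$I_{ij}\le\frac C{n_i}\Big(\frac{z_i}{z_J}\Big)^2n_i^2\lambda(n_i)\frac{w_i}{w_j}
\le\frac C{n_i^2}\Big(\frac{z_i}{z_J}\Big)^{1/2}2^{-|i-j|}.$$
The off-diagonal terms thus add up to at most
$C\sum_{i\le J}n_i^{-2}e^{-(A_J-A_i)/2}$. This tends to zero by \eqref{riem},
because $n_i\to\infty$.

\medskip\noindent {\sc Step 3}: intermediate values of $t$. Since
$z_{J+1}/z_J\to1$, Step 2 and Lemma \ref{iff} show that also
$G_{t_{J+1},z_J}\to G$. Put $a(t):=z_J$ for $t_J\le t<t_{J+1}$. Then
$G_{t_J,z_J}\le G_{t,a(t)}\le G_{t_{J+1},z_J}$, so $G_{t,a(t)}\to G$. Theorem
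\ref{crit} gives the limit $X_G$, and any shift of it is obtained by changing
$b_n$. In view of Lemma \ref{std}(b), part (b) is proved.

\subsection{Proof of part (c)}

We may assume that $1<p<2$, that $\pi\not\equiv0$ and, by Lemma \ref{conv}, that
$G_{t,c(t)}\to G$. We use $\tau$, $f$ and \eqref{incr} with $a(t)=c(t)$. Note
that $k>0$ near $-\infty$. We must show that $\pi$ is an exponential function.

We first show that the moment assumption rules out the fast decay of $h$ used in
part (b). We have $f(u)\le Ce^{-pu}$ and $m(\tau(A))\le\mu e^{2A}$. Choose $v$
with $\pi(v)>\pi(v+1)$. By \eqref{incr}, for large $A$,
$$C^{-1}\le\int_{\tau(A)}^{\tau(A+1)}f(A+1+v-\log h(s))\dd s
\le Ce^{-pA}h(\tau(A))^{p-1}m(\tau(A+1)).$$
Therefore
$$y(A):=A-\log h(\tau(A))\le A/(p-1)+C.$$
Also $y(A')-y(A)\geq A'-A$ for $A'\geq A$.

Fix $0<\delta<\Delta<1$. For $-1\le x<x'\le1$ and large $T$,
$$\frac1T\int_T^{2T}\frac{y(A+x')-y(A+x)}{x'-x}\,\dd A\le\frac{y(2T+1)}T\le\frac3{p-1}.$$
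Add three such inequalities and put $M:=9/(p-1)$. We find $A_j\to\infty$ such
that $w_j:=y(A_j+\Delta)-y(A_j)$ lies in $[\Delta,M\Delta]$, and
$y(A)-y(A-\delta)\le M\delta$ both for $A=A_j$ and for $A=A_j+\Delta$. For these
$A$ and $\tau(A-\delta)\le s\le\tau(A)$ we have
$y(A)-M\delta\le A-\log h(s)\le y(A)$. Put $\ell(A):=\tau(A)-\tau(A-\delta)$.
Since $\delta k(v+\delta)\le\pi(v)-\pi(v+\delta)\le\delta k(v)$, relation
\eqref{incr} gives, for these $A$ and each $v$,
\begin{equation}\label{sand}
\delta k(v+(M+1)\delta)-o(1)\le\ell(A)f(y(A)+v)\le\delta k(v)+o(1).
\end{equation}

Pass to a subsequence along which $w_j\to w$ and
$\gamma_j:=\ell(A_j)/\ell(A_j+\Delta)\to\gamma\in[0,\infty]$. Apply \eqref{sand}
and the monotonicity of $f$ to the two sides of the identity
$$\ell(A_j)f(y(A_j)+w_j+v)=\gamma_j\,\ell(A_j+\Delta)f(y(A_j+\Delta)+v).$$
Taking $v$ with $k(v+2M+2)>0$, we see that $\gamma$ lies in a compact subset of
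$(0,\infty)$ which does not depend on $\delta$. For arbitrary $v$, with
$\delta':=(M+2)\delta$, we obtain
$$k(v+w+\delta')\le\gamma k(v),\qquad\gamma k(v+\delta')\le k(v+w-\delta').$$
Now let $\delta\to0$ along a sequence on which $w$ and $\gamma$ converge. This
produces $w\in[\Delta,M\Delta]$ and $\gamma\in(0,\infty)$ such that
$k(v+w)=\gamma k(v)$ for almost all $v$. By integration,
$\pi(v+w)=\gamma\pi(v)$ for all $v$. In particular, $\pi>0$ everywhere.

The numbers $w$ for which $\pi(\cdot+w)$ is a multiple of $\pi$ form a group.
This group is dense in $\mr$, because $\Delta$ is arbitrarily small. By
continuity, $\pi(v+w)\pi(0)=\pi(v)\pi(w)$ for all $v$ and $w$. Hence
$\Pi((x,\infty))=\pi(0)x^{-\alpha}$, and $\alpha\in(0,2)$ since $G$ is a finite
measure. This finishes the proof of Theorem \ref{laws}.

\section{Proof of Corollary \ref{cor}}\label{s4}

Put $H(y):=\me[(\xi/y)^2\wedge1]$, $y_s:=\mu a/h(s)\geq\mu a$ and
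$$J(t,a):=\int(x^2\wedge1)\Pi_{t,a}(\dd x)=\frac1\mu\int_0^tH(y_s)\dd s.$$
If $h(s)\le C/s$, then
$J(t,a)\le\mu^{-1}\me\int_0^\infty\big((C\xi/(\mu as))^2\wedge1\big)\dd s=2C/(\mu a)$.
So $G_{t,c(t)}\to\delta_0$, which proves (a) in this case.

In all other cases $\xi$ is in a domain of attraction with index
$\alpha\in[1,2]$. By the standard description of these domains (Section XVII.5
in \cite{Feller}) and Karamata's theorem, $H$ varies regularly with index
$-\alpha$ and, as $y\to\infty$,
\begin{equation}\label{kar}
\frac{\mmp\{\xi>xy\}}{H(y)}\to\Big(1-\frac\alpha2\Big)x^{-\alpha},\qquad
\frac{\me(\xi/y-1)^+}{H(y)}\to\frac{1-\alpha/2}{\alpha-1},
\end{equation}
the second relation for $\alpha>1$ only. Hence, if $a\to\infty$ and $J(t,a)$ is
bounded,
\begin{equation}\label{tail}
\Pi_{t,a}((x,\infty))=(1-\alpha/2)x^{-\alpha}J(t,a)+o(1),\quad x>0.
\end{equation}
Take $a=c(t)$, so that $J(t,a)=1-m(t)/(\mu c(t)^2)$. If $\alpha=2$, then
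\eqref{tail} and Lemma \ref{std}(c) give $G_{t,c(t)}\to\delta_0$. If $\alpha<2$,
they show that $G_{\log n,\,c_n}$ converges if and only if $J(\log n,c_n)$ does,
and they identify the limit. Parts (a) and (b) now follow from Theorem
\ref{crit}.

In part (c) take $a=t/r(t)$. Since $r$ varies regularly with index $1/\alpha$,
condition \eqref{bal} shows that $h$ varies regularly with index $-\beta$, where
$\beta:=2/\alpha-1$. Thus $m(t)\sim th(t)/(1-\beta)$ and
$$\frac{m(t)}{\mu a^2}\to\sigma_0^2:=\frac{d\alpha}{2\mu(\alpha-1)}.$$
In particular $a\to\infty$. For fixed $v\in(0,1]$ we have
$y_{tv}\sim(\mu/d)v^\beta r(t)$. Potter's bounds (Theorem 1.5.6 in \cite{BGT})
for $H$ and $h$ give, for any $\epsilon>0$ and all large $t$,
$$H(y_{tv})/H(y_t)\le C\big(h(tv)/h(t)\big)^{\alpha+\epsilon}
\le Cv^{-(\beta+\epsilon)(\alpha+\epsilon)},\quad0<v\le1.$$
As $\alpha\beta=2-\alpha<1$, dominated convergence yields
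$$\frac{J(t,a)}{tH(r(t))}=\frac1\mu\int_0^1\frac{H(y_{tv})}{H(r(t))}\dd v
\to\gamma:=\frac{d^\alpha}{\mu^{1+\alpha}(\alpha-1)}.$$
Moreover $tH(r(t))$ tends to $1$ if $\alpha=2$, and to $(1-\alpha/2)^{-1}$ if
$\alpha<2$. By \eqref{tail} and Lemma \ref{std}(c), $G_{t,a}\to G$. Here
$\sigma^2=\sigma_0^2+\gamma$ and $\Pi=0$ if $\alpha=2$, while
$\sigma^2=\sigma_0^2$ and $\Pi((x,\infty))=\gamma x^{-\alpha}$ if $\alpha<2$.
By \eqref{comp} and \eqref{kar},
$$\frac{b(t,a)-m(t)/\mu}a=\frac1\mu\int_0^t\kappa_s\,\me(\xi/y_s-1)^+\dd s
\to\int(x-1)^+\Pi(\dd x).$$
With the centering $m(t)/\mu$, the limit therefore has characteristic exponent
$-\sigma^2\theta^2/2+\int(e^{-\ii\theta x}-1+\ii\theta x)\Pi(\dd x)$. For
$\alpha<2$ the integral equals $-\gamma\Gamma(1-\alpha)(\ii\theta)^\alpha$. In
both cases the limit is $\sigma_0\mathcal N+\gamma^{1/\alpha}Z_\alpha$, as
claimed.

\section{Proof of Theorem \ref{geo}}\label{s5}

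By Lemma \ref{red} we may work with $V(t)$, $t\to\infty$, in place of $L_n$. Its
mean $v(t)$ is the integral in (iii), so (ii) and (iii) are equivalent and have
the same limit. The rest is based on a resolvent identity of the kind familiar
from the theory of occupation times \cite{DK}.

Fix $\lambda\in(0,1)$ and put $f(t):=\me(1-\lambda)^{V(t)}$, so that $f(t)=1$
for $t<0$. With $I_k:=1_{\{S_k\le t<S_k+\eta_{k+1}\}}$ we have
$1-(1-\lambda)^{V(t)}=\lambda\sum_{k\geq0}I_k\prod_{j>k}(1-\lambda I_j)$.
Therefore
$$1-f(t)=\lambda\int_{[0,t]}\me[f(t-y-\xi);\eta>t-y]\,U(\dd y).$$
Since $\eta>1$ implies $\xi<1$, for any $\phi\in[0,1]$ and $x\geq1$ we get
\begin{equation}\label{key}
|1-f(t)-\lambda\phi v(t)|\le\lambda v(t)\sup_{s\geq x-1}|f(s)-\phi|+U([t-x,t]).
\end{equation}
The last term tends to zero as $t\to\infty$, because $\mu=\infty$.

Suppose (i) holds. Then $f(t)$ has a limit $\phi>0$. The supremum in \eqref{key}
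is arbitrarily small for large $x$, and so $v(t)\to(1-\phi)/(\lambda\phi)$. Thus
(iii) holds.

Suppose $v(t)\to\gamma<\infty$. Take $\phi:=(1+\lambda\gamma)^{-1}$, so that
$1-\lambda\phi\gamma=\phi$, and let $\omega:=\limsup_{t\to\infty}|f(t)-\phi|$.
Letting $t\to\infty$ and then $x\to\infty$ in \eqref{key} gives
$\omega\le\lambda\gamma\omega$. Hence $f(t)\to(1+\lambda\gamma)^{-1}$ whenever
$\lambda\gamma<1$. The variables $V(t)$ are tight, and the generating function
of each subsequential limit agrees on an interval with that of
${\rm geom}((1+\gamma)^{-1})$. This proves (i) and identifies the limit.

\section{On a question of Mikosch and Resnick}\label{s6}

Let now $(\xi,\eta)$ be any random vector with $\xi>0$, $\eta\geq0$,
$\mu=\me\xi<\infty$ and $\me\eta=\infty$. Then $V(t)$ is the number of busy
servers in an infinite-server queue. For independent $\xi$ and $\eta$ and
regularly varying $h$, Proposition 3.2 in \cite{MR} is a central limit theorem
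for $V(t)$ with normalization $\sqrt{m(t)/\mu}$ and a random centering. Section
5.2 of that paper asks when a non-random centering can be used. Answers under
domain of attraction or moment assumptions are given in \cite{Iks2} and, in
functional form, in \cite{IJB}.

Steps 2--4 of Section \ref{s2} use no relation between $\xi$ and $\eta$, so
Lemma \ref{iff} holds in the present setting. It gives an exact answer for the
one-dimensional distributions.

\begin{cor}
A non-random function $b(t)$ with $(V(t)-b(t))/\sqrt{m(t)/\mu}\dod\mathcal N$
exists if and only if
$$\lim_{t\to\infty}\int_0^t\me\min\Big(\frac{h(s)^2\xi^2}{m(t)},1\Big)\dd s=0.$$
\end{cor}
\begin{proof}
For $a=\sqrt{m(t)/\mu}$ the measure $G_{t,a}$ has an atom of mass one at zero.
So it converges to $\delta_0$ if and only if
$\int(x^2\wedge1)\Pi_{t,a}(\dd x)\to0$. This integral and the displayed one
differ by a factor bounded away from $0$ and $\infty$.
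\end{proof}

\section{Appendix}

\begin{lemma}\label{std}
Let $G_n=\sigma_n^2\delta_0+(x^2\wedge1)\Pi_n$ and
$G=\sigma^2\delta_0+(x^2\wedge1)\Pi$ be finite measures on $[0,\infty)$.

\noindent {\rm (a)} The law of any shift of $X_G$ determines $G$. If
$X_{G_n}+x_n$ converges in distribution for some real $x_n$, then $G_n$
converges weakly to a finite measure.

\noindent {\rm (b)} $X_G$ is self-decomposable if and only if
$v\mapsto\Pi((e^v,\infty))$ is convex.

\noindent {\rm (c)} If $G_n([0,\infty))\to G([0,\infty))$ and
$\Pi_n((x,\infty))\to\Pi((x,\infty))$ for all $x>0$, then $G_n\to G$ weakly.
\end{lemma}
\begin{proof}
Part (a) consists of the uniqueness and convergence theorems for the
L\'evy--Khintchine representation (Sections 17--19 in \cite{GK}). They are
stated there with the weight $x^2/(1+x^2)$. Its ratio to $x^2\wedge1$ is
continuous and bounded away from $0$ and $\infty$, so the two forms are
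equivalent. Part (b) is L\'evy's criterion (Corollary 15.11 in \cite{Sato}),
which requires $x\Pi(\dd x)$ to have a nonincreasing density. In part (c),
integration by parts and bounded convergence give
$G_n((x,\infty))\to G((x,\infty))$ for each $x>0$. Hence
$G_n([0,x])\to G([0,x])$ for each $x>0$, and the total masses converge by
assumption.
\end{proof}

\end{document}
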